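# The exact price of not knowing the confidence level in heavy-tailed mean estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known mean estimators that attain the Gaussian constant √2 under finite variance take the failure probability δ as an input. Devroye, Lerasle, Lugosi and Oliveira asked when one estimator can attain it for all δ at once. We determine the optimal leading constant for their variance classes. If the variance is known up to a factor ρ, the constant is
$$K(\rho)=\frac{\rho-1}{\sqrt{\rho\log\rho-\rho+1}},\qquad K(1)=\sqrt2 .$$
The same constant is optimal in every dimension, and our estimator tolerates an unknown small amount of contamination. The proof combines the robust supermartingales of Wang and Ramdas with a determinant barrier.

## 1. The problem and previous results

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with mean $\mu$ and covariance $\Sigma$. Throughout, $\ell=\log(1/\delta)$, and $\|\cdot\|$ is the Euclidean or operator norm. For Gaussian data, with probability at least $1-\delta$, the sample mean has error at most
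$$\sqrt{2\|\Sigma\|\ell/n}+\sqrt{\operatorname{tr}\Sigma/n}.\tag{1}$$

**Estimators that are given δ.** For $d=1$, Catoni [2] attained the constant $\sqrt2+o(1)$ with known variance, and Lee and Valiant [9] attained it with unknown variance. Van Parys and Zwart [14] found the exact error exponent for a prescribed margin.

In $\mathbb R^d$, Lugosi and Mendelson [12] attained (1) up to a constant factor. For $\Sigma\preceq\sigma^2I$, the method of Catoni and Giulini [3] loses a factor $\sqrt{2d/(d+1)}$. Gupta, Hopkins and Price [8] reduced this loss by a small constant factor when $\ell\gg d$. Lee and Valiant [10] removed it when $\operatorname{tr}\Sigma/\|\Sigma\|\gg\ell^2$.

Two recent works, [11] and [16], also concern sharp multivariate constants. I have not had access to their texts, so I claim no priority for the constant √2 at a single prescribed δ. The title of [16] places it in the unknown-scale setting, where a sub-Gaussian estimator must depend on δ [6].

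**Estimators that are not given δ.** Devroye, Lerasle, Lugosi and Oliveira [6] call these *multiple-δ* estimators. Define
$$\mathcal P(\sigma,\rho)=\{P:\ \sigma^2/\rho\le\|\Sigma_P\|\le\sigma^2\}.$$
For $d=1$, their Theorem 3.2 gives a multiple-δ estimator on this class with constant $4e\sqrt{2+4\log2}\,\sqrt\rho\approx23.75\sqrt\rho$. It also shows that the best constant is unbounded in ρ.

They obtain $\sqrt2+o(1)$ under a kurtosis bound, and ask for which families multiple-δ estimators with this constant exist. Minsker's sharp median-of-means estimators [13] also need more than two moments. I know of no earlier sharp multiple-δ result under a variance assumption alone, even for $d=1$ and known variance.

## 2. Results

**Theorem 1 (upper bound).** For $\eta\in(0,1]$ and $\rho\ge1$ there are constants $c=c(\eta)>0$ and $C=C(\eta,\rho)$ with the following property. For all $n,d$ there is an estimator $\hat\mu$, using only $\sigma$, $\eta$ and the data, such that for

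- every $P\in\mathcal P(\sigma,\rho)$, with mean $\mu$ and covariance $\Sigma$,
- every $Q$ with $\mathrm{TV}(P,Q)\le\varepsilon\le c$, and
- every $\delta\in[e^{-cn},1/2]$,

an i.i.d. sample from $Q$ satisfies, with probability at least $1-\delta$,
$$\|\hat\mu-\mu\|\le(1+\eta)K(\rho)\sqrt{\frac{\|\Sigma\|\ell}{n}}+C\left(\sqrt{\frac{\operatorname{tr}\Sigma}{n}}+\sqrt{\varepsilon\|\Sigma\|}\right).$$

**Theorem 2 (lower bound).** Let $\rho\ge1$, $0\le K<K(\rho)$ and $C\ge0$. There are $a>1$ and $c>0$ such that the following holds for every $n$ and $\delta\in[e^{-cn},1/2]$. No estimator satisfies
$$P^n\left(\|\hat\mu-\mu\|>\sqrt{\|\Sigma\|/n}\,\big(K\sqrt{\log(1/\delta')}+C\big)\right)\le\delta'$$
for both $\delta'\in\{\delta,\delta^a\}$ and all $P\in\mathcal P(\sigma,\rho)$ supported on the first coordinate axis.

Thus $K(\rho)$ is the optimal leading constant. It equals √2 exactly when $\rho=1$. For example, $K(2)\approx1.61$ and $K(100)\approx5.21$, and $K(\rho)\sim\sqrt{\rho/\log\rho}$ as $\rho\to\infty$. So the previous upper bound also had a suboptimal order in ρ.

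The parameter η can be removed.

**Corollary 3.** Fix $d,\sigma,\rho$ and a sequence $\delta_n$ with $\log(1/\delta_n)=o(n)$. There is one sequence of estimators such that, for all $P\in\mathcal P(\sigma,\rho)$ and all $\delta\in[\delta_n,1/2]$, with probability at least $1-\delta$,
$$\|\hat\mu-\mu\|\le(K(\rho)+o(1))\sqrt{\|\Sigma\|\ell/n}.$$
The $o(1)$ is uniform in $P$, and vanishes as $n\to\infty$ and $\delta\to0$ in any manner.

As in [9], sharpness refers to small δ. The normalization in [6] is $L\sigma\sqrt{(1+\ell)/n}$ for all $\delta\in[e^{-cn},1)$, which also constrains lower-order terms at constant δ. In that normalization, for $d=1$ and known variance, I prove $L=1.46$ in place of $23.75$ (Section 5.4). I do not prove $L=\sqrt2+o(1)$ for δ bounded away from zero.

### The sequential inequality behind Theorem 1

Let $Y_t\in\mathbb R^d$ be adapted to a filtration $(\mathcal F_t)$.

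**Assumption A.** The conditional law $Q_t$ of $Y_t$ given $\mathcal F_{t-1}$ is within total variation ε of an $\mathcal F_{t-1}$-measurable law $P_t$. The law $P_t$ has mean $m_t$ and satisfies $\int yy^\top dP_t\preceq\Gamma$, where $\Gamma\preceq I$ is deterministic. Write $r=\operatorname{tr}\Gamma$.

Fix $k>0$, put $V_0=0$, and define
$$A_t=(k+t)I-V_{t-1},\quad q_t=\tfrac13Y_t^\top A_t^{-1}Y_t,\quad Z_t=\frac{Y_t}{1+q_t},\quad V_t=V_{t-1}+Z_tZ_t^\top.\tag{2}$$
This rule makes one pass over the data and does not use δ, ε or Γ. Let $S_t=\sum_{i\le t}(Z_i-m_i)$.

Call a pair $\beta,\gamma>0$ *admissible* if
$$e^{u-\gamma u^2/2}\le1+u+\beta u^2/2\qquad\text{for all }u\in\mathbb R.\tag{3}$$

**Theorem 4.** Under Assumption A, the following hold for every $\delta\in(0,1)$.

(a) Let $(\beta,\gamma)$ be admissible and $\Lambda=4^{1/3}e^{1/(2\gamma)}$. With probability at least $1-\delta$, for all $t$,
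$$\|S_t\|^2\le\big(\beta\|\Gamma\|t+\gamma(t+2k)\big)\Big(2\ell+(1+\beta/\gamma+\Lambda)\frac{rt}{k}+2\Lambda\varepsilon t\sqrt{2+t/k}\Big).$$

(b) For each $n$, with probability at least $1-\delta$,
$$\|S_n\|^2\le(n+k)\Big(2\ell+\tfrac53\,r\log(1+n/k)+15\varepsilon n\Big).$$
With $d$ in place of $r$, this holds for all $n$ simultaneously.

For sums of uncontaminated Gaussian vectors, the standard mixture bound is (b) with $5/3$ replaced by $1$.

**Corollary 5.** Suppose $\|\Sigma\|\le\sigma^2$ and $\operatorname{tr}\Sigma\le r\sigma^2$, where $\sigma$, $r\ge1$ and $\delta\le1/2$ are known. Some estimator has, with probability at least $1-\delta$, error at most
$$(1+o(1))\,\frac{\sigma}{\sqrt n}\big(\sqrt{2\ell}+\kappa\sqrt r\big)\qquad\text{as }(r+\ell)/n\to0.$$
Here $\kappa=\sqrt{5/3}<1.3$ in general, and $\kappa=1$ if $\ell\ge2r$.

**The idea.** Wang and Ramdas [15] build supermartingales from factors that are both bounded and dominated by a quadratic. The quadratic handles heavy tails. Boundedness transfers the expectation bound to a whole total variation ball.

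In their factor, as in Catoni's, the shrinkage of the data depends on the exponential tilt θ, and the best tilt depends on δ. We include the increment of a determinant barrier in the factor. Then the single shrinkage (2) works for every θ and every admissible pair.

The moving barrier is in the spirit of Batson, Spielman and Srivastava [1]. Quadratic downweighting appears in [9]. Integrating over θ is Robbins's method of mixtures.

## 3. The best admissible pairs

The pair $(2/3,1/3)$ is due to Delyon [4].

**Lemma 6.** For every $\rho\ge1$ there is an admissible pair with $\beta+\gamma\rho=K(\rho)^2/2$. For $\rho=1$ one can take $(2/3,1/3)$.

*Proof.* Let $g(u)=(1+u+\beta u^2/2)e^{-u+\gamma u^2/2}$. We need $g\ge1$. The sign of $g'$ is that of the cubic
$$p(u)=1+\beta u-(1-\gamma u)(1+u+\beta u^2/2).$$
This cubic has $p(0)=0$ and leading coefficient $\beta\gamma/2$. For $(2/3,1/3)$ we get $p(u)=u^3/9$, so $g\ge g(0)=1$.

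For $\rho>1$, put
$$h=\rho\log\rho-\rho+1=\int_1^\rho\log x\,dx,\qquad u_0=\frac{2h}{\rho-1}.$$
On $(1,\rho)$ the logarithm lies strictly between its chord and its tangent at $1$. Hence $\log\rho<u_0<\rho-1$. We can therefore define $\beta,\gamma>0$ by
$$1+u_0+\beta u_0^2/2=\rho,\qquad u_0-\gamma u_0^2/2=\log\rho .$$
Then $g(u_0)=1$, and
$$\beta+\gamma\rho=\frac{2((\rho-1)u_0-h)}{u_0^2}=\frac{\rho-1}{u_0}=\frac{K(\rho)^2}{2}.$$
Consequently $p(u_0)=1-\rho+(\beta+\gamma\rho)u_0=0$. Since $g(0)=g(u_0)$, Rolle's theorem gives a third root of $p$ in $(0,u_0)$. The signs of $p$ are therefore $-,+,-,+$. So the minimum of $g$ is $g(0)=g(u_0)=1$. ∎

The inequality $u_0<\rho-1$ also shows that $K(\rho)>\sqrt2$ for $\rho>1$.

## 4. The supermartingale

### 4.1 The barrier

If $A_t\succ0$, then $Z_t^\top A_t^{-1}Z_t=3q_t/(1+q_t)^2\le3/4$, so $A_t-Z_tZ_t^\top\succ0$. By induction, for every input sequence,
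$$V_t\prec(k+t)I,\qquad I\prec A_t\preceq(k+t)I.\tag{4}$$
Define
$$B_t=\det\Big(I-\frac{V_t}{k+t}\Big)^{-1/3}\ge1,\qquad J_t=(1-Z_t^\top A_t^{-1}Z_t)^{-1/3}.$$
The constant $1/3$ in (2) is chosen for the identity
$$1-\frac{3q}{(1+q)^2}=\frac{1+q^3}{(1+q)^3}.$$
Together with the bound $3/4$ above, it gives
$$J_t\le\min\{1+q_t,\ 4^{1/3}\}.\tag{5}$$

Write $b=k+t$. We have $bI-V_t=A_t-Z_tZ_t^\top$ and $(b-1)I-V_{t-1}=A_t-I$. By the matrix determinant lemma,
$$\frac{B_t}{B_{t-1}}=J_tR_t,\qquad R_t=\left(\frac{\det(I-A_t^{-1})}{(1-1/b)^d}\right)^{1/3}.$$
The factor $R_t$ is $\mathcal F_{t-1}$-measurable.

Each eigenvalue $x$ of $A_t^{-1}$ lies in $[1/b,1)$, so $\log(1-x)-\log(1-1/b)\le-(x-1/b)$. Since $A_t^{-1}-I/b\succeq0$ and $\Gamma\preceq I$, we get
$$3\log R_t\le-\operatorname{tr}(A_t^{-1}-I/b)\le-\operatorname{tr}\big((A_t^{-1}-I/b)\Gamma\big)=\frac rb-\operatorname{tr}(A_t^{-1}\Gamma).\tag{6}$$

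### 4.2 The process

**Proposition 7.** Under Assumption A, let $(\beta,\gamma)$ be admissible, $\theta\in\mathbb R^d$ and $\lambda\ge0$. Put
$$\psi_t=\frac r3\log\Big(1+\frac tk\Big)+\Lambda t\Big(\frac{\lambda r}{2}+\varepsilon\sqrt{1+\lambda(k+t)}\Big).$$
Then
$$M_t(\theta)=\exp\Big(\langle\theta,S_t\rangle-\tfrac12\theta^\top(\gamma V_t+\beta t\Gamma)\theta-\psi_t\Big)\,B_t\,\det(I+\lambda V_t)^{1/2}$$
is a nonnegative supermartingale with $M_0(\theta)=1$.

*Proof.* Condition on $\mathcal F_{t-1}$ and regard all quantities as functions of $Y_t$. Put $u=\langle\theta,Y_t\rangle$, $w=1/(1+q_t)$, and
$$F=e^{wu-\gamma w^2u^2/2}J_t,\qquad G=\big(1+\lambda Z_t^\top(I+\lambda V_{t-1})^{-1}Z_t\big)^{1/2}.$$
Then
$$\frac{M_t(\theta)}{M_{t-1}(\theta)}=FG\,R_t\exp\Big(-\langle\theta,m_t\rangle-\tfrac\beta2\theta^\top\Gamma\theta-(\psi_t-\psi_{t-1})\Big).\tag{7}$$

By (5) and $x-\gamma x^2/2\le1/(2\gamma)$, we have $0\le F\le\Lambda$. By (3) and (5),
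$$F\le(1+q_t)\big(1+wu+\tfrac\beta2w^2u^2\big)\le1+q_t+u+\tfrac\beta2u^2.$$
The barrier increment has restored the coefficient of $u$ to exactly $1$, for every θ.

Next, $1\le G\le(1+\lambda\|Z_t\|^2)^{1/2}$, and $\|Z_t\|^2\le\min\{\|Y_t\|^2,b\}$ by (4). So $FG$ is both bounded and dominated by a quadratic:
$$0\le FG\le\Lambda\sqrt{1+\lambda b},\qquad FG\le1+q_t+u+\tfrac\beta2u^2+\tfrac{\Lambda\lambda}{2}\|Y_t\|^2 .$$
Use the first bound to pass from $Q_t$ to $P_t$, and integrate the second under $P_t$:
$$\mathbb E_{Q_t}FG\le1+\tfrac13\operatorname{tr}(A_t^{-1}\Gamma)+\langle\theta,m_t\rangle+\tfrac\beta2\theta^\top\Gamma\theta+\Lambda\Big(\frac{\lambda r}2+\varepsilon\sqrt{1+\lambda b}\Big).$$
Also,
$$\psi_t-\psi_{t-1}\ge\frac r{3b}+\Lambda\Big(\frac{\lambda r}2+\varepsilon\sqrt{1+\lambda b}\Big).$$
By $1+x\le e^x$ and (6), the conditional expectation of (7) is at most $1$. ∎

### 4.3 Proof of Theorem 4

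Let $H\succ0$ be deterministic, and put $W_t=H+\beta t\Gamma+\gamma V_t$. Integrating $M_t(\theta)$ over $\theta\sim N(0,H^{-1})$ gives the nonnegative supermartingale
$$\Big(\frac{\det H}{\det W_t}\Big)^{1/2}\exp\big(\tfrac12S_t^\top W_t^{-1}S_t-\psi_t\big)B_t\det(I+\lambda V_t)^{1/2}.$$
It starts at $1$. By Ville's inequality it stays below $1/\delta$ with probability at least $1-\delta$. On that event, for all $t$,
$$\frac{\|S_t\|^2}{\|W_t\|}\le2\ell+2\psi_t+\log\frac{\det W_t}{\det H}-2\log B_t-\log\det(I+\lambda V_t).\tag{8}$$

(a) Take $H=\gamma kI$ and $\lambda=1/k$. By (4), $\|W_t\|\le\beta\|\Gamma\|t+\gamma(t+2k)$. By concavity of $\log\det$,
$$\log\frac{\det W_t}{\det H}\le\log\det(I+V_t/k)+\frac{\beta tr}{\gamma k}.$$
Insert this in (8), and use $B_t\ge1$ and $\log(1+t/k)\le t/k$.

(b) Take $(\beta,\gamma)=(2/3,1/3)$, $\lambda=0$ and $H=\frac23((k+n)I-n\Gamma)$. Then $W_n=\frac23(k+n)I+\frac13V_n$, so $\|W_n\|\le k+n$. Moreover,
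$$\log\frac{\det W_n}{\det H}=\log\det\Big(I+\frac{V_n}{2(k+n)}\Big)-\log\det\Big(I-\frac{n\Gamma}{k+n}\Big).$$
The first term is at most $\frac{\operatorname{tr}V_n}{2(k+n)}$. It is absorbed by $2\log B_n\ge\frac{2\operatorname{tr}V_n}{3(k+n)}$.

The function $x\mapsto-\log(1-nx/(k+n))$ is convex on $[0,1]$ and vanishes at $0$. So the second term is at most $r\log(1+n/k)$. Finally, $2\Lambda=2\cdot4^{1/3}e^{3/2}<15$, and (8) gives the claim.

Assumption A always holds with $\Gamma=I$. In that case $H=\frac23kI$ does not depend on $n$, which gives the time-uniform statement. ∎

## 5. Upper bounds for an unknown mean

We centre the data with a rough pilot estimate. We use the multivariate theorem of Lugosi and Mendelson [12b], with contamination fraction ξ and failure probability $e^{-\xi n_0}$. Polynomial-time estimators with this rate appear in [5, 7].

**Fact.** There are absolute constants $C_0\ge1$ and $c_0\in(0,1)$ with the following property. For $1/n_0\le\xi\le c_0$, there is an estimator $\tilde\mu$, depending only on $n_0$ and ξ, such that for $n_0$ i.i.d. observations from any law with finite covariance, of which at most $\xi n_0$ are replaced adversarially,
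$$\|\tilde\mu-\mu\|\le C_0\big(\sqrt{\operatorname{tr}\Sigma/n_0}+\sqrt{\xi\|\Sigma\|}\big)\tag{9}$$
with probability at least $1-e^{-\xi n_0}$.

### 5.1 Proof of Theorem 1

Write $v=\|\Sigma\|$ and $T=\operatorname{tr}\Sigma$. Set
$$\zeta=\frac\eta8,\quad\xi=\min\Big\{c_0,\frac{\zeta}{4C_0^2}\Big\},\quad c=\frac{\xi\zeta}3,\quad n_0=\lceil\zeta n\rceil,\quad N=n-n_0.$$
The range of δ is empty unless $cn\ge\log2$. We may therefore assume $\xi n_0\ge1$ and $N\ge(1-2\zeta)n$.

**The estimator.** Compute $\tilde\mu$ from the first $n_0$ observations. Put $s^2=(1+\zeta)\sigma^2$. Run (2) with $k=\zeta N$ on $Y_t=(X_{n_0+t}-\tilde\mu)/s$, and output
$$\hat\mu=\tilde\mu+\frac sN\sum_{t\le N}Z_t.$$

**The pilot.** Couple each of the first $n_0$ observations with a draw from $P$, independently, so that each pair differs with probability at most $\varepsilon\le\xi/8$. More than $\xi n_0$ pairs differ with probability at most $(e\varepsilon/\xi)^{\xi n_0}\le e^{-\xi n_0}$. Hence (9) fails with probability at most
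$$2e^{-\xi n_0}\le2\delta^3\le\delta/2.$$
Condition on a pilot satisfying (9), and put $\Delta=\mu-\tilde\mu$.

**Case 1: $T/n_0\le\xi v$.** Here $\|\Delta\|^2\le4C_0^2\xi v\le\zeta v$. Assumption A holds with $m_t=\Delta/s$ and $\Gamma=(\Sigma+\Delta\Delta^\top)/s^2$. We have
$$\|\Gamma\|\le v/\sigma^2\le1,\qquad vr\le2T,\qquad\hat\mu-\mu=sS_N/N.$$
Take the pair from Lemma 6. Since $\sigma^2\le\rho v$,
$$\frac{s^2}{N}\big(\beta\|\Gamma\|N+\gamma(N+2k)\big)\le(1+2\zeta)^2(\beta v+\gamma\sigma^2)\le(1+2\zeta)^2\,\frac{vK(\rho)^2}{2}.$$
Apply Theorem 4(a) at level $\delta/2$. For some $C'=C'(\eta,\rho)$ it gives
$$\|\hat\mu-\mu\|^2\le\frac{(1+2\zeta)^2K(\rho)^2}{N}\Big(v\log(2/\delta)+C'(T+\varepsilon vN)\Big).$$
Take square roots. The claim follows from $v\le T$ and $(1+2\zeta)/\sqrt{1-2\zeta}\le1+\eta$.

**Case 2: $T/n_0>\xi v$.** Here $\|\Delta\|\le2C_0\sqrt{T/n_0}$. By Cauchy–Schwarz and (4), which needs no assumption on the data,
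$$\Big\|\sum_{t\le N}Z_t\Big\|\le\sqrt{N\|V_N\|}\le N\sqrt{1+\zeta}.$$
Thus $\|\hat\mu-\tilde\mu\|\le2\sigma\le2\sqrt{\rho T/(\xi n_0)}$. The total error is at most $C\sqrt{T/n}$. ∎

### 5.2 Proof of Corollary 3

We use a version of Lepskii's selection rule. Write $K=K(\rho)$, and let $\hat\mu_j$ be the estimator of Theorem 1 with $\eta=1/j$. Choose $j_n\to\infty$ so slowly that, for large $n$, $2^{-j}\delta_n\ge e^{-c(1/j)n}$ for all $j\le j_n$.

Apply Theorem 1 at levels $2^{-j}\delta$ and use $T\le dv$. With probability at least $1-\delta$,
$$\|\hat\mu_j-\mu\|\le\sqrt{v/n}\,\big((1+1/j)K\sqrt\ell+D_j\big)\quad\text{for all }j\le j_n.\tag{10}$$
Here $D_j>0$ depends only on $j,d,\rho$, and can be taken increasing in $j$.

Let $\hat\jmath$ be the least $j\le j_n$ such that
$$\|\hat\mu_j-\hat\mu_m\|\le mD_m\sigma/\sqrt n\quad\text{for all }j\le m\le j_n.$$
Output $\hat\mu_{\hat\jmath}$. This rule does not use δ. Assume (10), and fix $2\le i\le j_n$.

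If $\hat\jmath\le i$, the output is within $iD_i\sqrt{\rho v/n}$ of $\hat\mu_i$.

If $\hat\jmath>i$, then $\hat\jmath-1$ failed the test against some $m\ge\hat\jmath$. By (10) and $v\le\sigma^2$, we have $mD_m<4K\sqrt\ell+2D_m$. Hence $D_{\hat\jmath}\le D_m\le4K\sqrt\ell/(i-1)$.

In both cases the error is at most
$$\sqrt{v/n}\,\big((1+9/i)K\sqrt\ell+(1+i\sqrt\rho)D_i\big).$$
Let $n,\ell\to\infty$, and then let $i\to\infty$. ∎

### 5.3 Proof of Corollary 5

Fix a small ζ and use the estimator of Section 5.1, now with $k=xN$ and $x=\kappa\sqrt{r/(2\ell)}$.

When $(r+\ell)/n$ is small enough, (9) gives $\|\Delta\|^2\le\zeta\sigma^2$. Hence $\Gamma\preceq I$ and $\operatorname{tr}\Gamma\le r$. Also $\delta^{1+\zeta}+e^{-\xi n_0}\le\delta$.

We have $\frac53\log(1+1/x)\le\kappa^2/x$. This is immediate for $\kappa^2=5/3$. For $\kappa=1$ it holds because $1/x\ge2$, $\frac53\log3<2$, and $\log(1+y)/y$ is decreasing.

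Theorem 4(b) at level $\delta^{1+\zeta}$ now gives
$$\|S_N\|^2/N\le(1+\zeta)(1+x)(2\ell+\kappa^2r/x)=(1+\zeta)\big(\sqrt{2\ell}+\kappa\sqrt r\big)^2.$$
Since ζ is arbitrary, the claim follows. ∎

### 5.4 The constant 1.46 in the normalization of [6]

Let $d=1$, $\rho=1$ and $\varepsilon=0$. Use the estimator of Section 5.1 with $k=N/6$. For large $n$, Case 1 applies, and Assumption A holds with $\Gamma=1$.

Put $D=k+N-V_N$ and $N'=N+k/3=19N/18$. Take $(\beta,\gamma)=(2/3,1/3)$ and $\lambda=0$ in Proposition 7. Since $e^y\ge ey$,
$$M_N(\theta)=e^{\theta S_N-\theta^2N'/2}\big(ke^{\theta^2D/2}/D\big)^{1/3}\ge e^{\theta S_N-\theta^2N'/2}\,(ek\theta^2/2)^{1/3}.$$
Markov's inequality with $\theta=\pm\sqrt{2(1+\ell)/N'}$ gives, for every $\delta\in(0,1)$,
$$\mathbb P\Big(|S_N|>\sqrt{2(1+\ell)N'}\Big)\le\frac2e\Big(\frac{19}{3e}\Big)^{1/3}\delta<0.98\,\delta.$$
For large $n$ and $\delta\ge e^{-cn}$, the pilot fails with probability at most $0.02\,\delta$. Since $\sqrt{19/9}<1.46$, a small ζ gives error at most $1.46\,\sigma\sqrt{(1+\ell)/n}$ with probability at least $1-\delta$. ∎

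## 6. Proof of Theorem 2

Projecting the estimator onto the first axis, we may assume $d=1$.

**The case $\rho=1$.** This is the Gaussian lower bound of [2]. Let $R$ be the claimed radius at level $\delta'$. The estimator distinguishes two Gaussians of variance $\sigma^2$ whose means differ by more than $2R$, with both error probabilities at most $\delta'$. By the Neyman–Pearson lemma,
$$\delta'\ge\Phi\big(-K\sqrt{\log(1/\delta')}-C\big).$$
For $K<\sqrt2$ this fails for all small $\delta'$. It therefore fails at $\delta'=\delta^a$ when $a$ is large.

**The case $\rho>1$.** We sharpen the Poisson comparison of [6]. Let $h=\rho\log\rho-\rho+1$. Choose $h'>h$ with $K\sqrt{h'}<\rho-1$, and put
$$\nu=a\ell/h',\qquad p=\nu/n.$$
We will choose $a$ large and then $c$ small. This makes $\nu\ge a\log2/h'$ as large, and $p\le ac/h'$ as small, as we wish.

Let $P_1$ and $P_2$ be the laws of $x_0\,\mathrm{Bernoulli}(p)$ and $x_0\,\mathrm{Bernoulli}(\rho p)$. Choose $x_0>0$ so that $P_2$ has variance $\sigma^2$. If $\rho p\le1/2$, the ratio of the variances is $\rho(1-\rho p)/(1-p)\in[1,\rho]$. So both laws belong to $\mathcal P(\sigma,\rho)$.

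Suppose $\hat\mu$ satisfies both guarantees. Put $U=n\hat\mu/x_0$ and
$$E=\big\{U\ge\rho\nu-\sqrt{\rho\nu}\,(K\sqrt\ell+C)\big\}.$$
The guarantee for $P_2$ at level δ gives $P_2^n(E)\ge1/2$.

Let $N$ now denote the number of nonzero observations, and put $N_*=\rho\nu+2\sqrt{\rho\nu}$. Chebyshev's inequality gives $P_2^n(N\le N_*)\ge3/4$. On that event,
$$\frac{dP_1^n}{dP_2^n}=\rho^{-N}\Big(\frac{1-p}{1-\rho p}\Big)^{n-N}\ge\exp\big(-N_*\log\rho+(\rho-1)p(n-N_*)\big).$$
The last exponent, divided by ν, tends to $-h$ as $\nu\to\infty$ and $p\to0$. Since $P_2^n(E\cap\{N\le N_*\})\ge1/4$, we obtain, for large ν and small $p$,
$$P_1^n(E)>e^{-\nu h'}=\delta^a.\tag{11}$$

On the other hand, the guarantee for $P_1$ at level $\delta^a$ gives
$$P_1^n\big(U>\nu+K\nu\sqrt{h'}+C\sqrt\nu\big)\le\delta^a.\tag{12}$$
Divide the thresholds in $E$ and in (12) by ν. As $a\to\infty$ they tend to $\rho$ and to $1+K\sqrt{h'}<\rho$ respectively, uniformly in $\ell\ge\log2$. For large $a$, the event $E$ is therefore contained in the event in (12). This contradicts (11). ∎
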